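\documentclass{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}[Definition]{Example}

\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}

\newcommand{\thistheoremname}{}
\newtheorem*{genericthm*}{\thistheoremname}
\newenvironment{namedthm*}[1]
  {\renewcommand{\thistheoremname}{#1}\begin{genericthm*}}
  {\end{genericthm*}}

\theoremstyle{remark}
\newtheorem{Remark}[Definition]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Gal}{\mathrm{Gal}}

\title{Global Dimensions of Prime Power Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

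\maketitle

\begin{abstract}
We study fusion categories whose global dimension has degree $d$ and norm $p^{d+k}$, where $p$ is a prime and $k\geq 1$. Meng, Schopieray, and Yu asked whether, for fixed $k$, only finitely many of these have $d\geq 2$. We prove that only finitely many have $d>30k$, without assuming the existence of a pivotal structure. For each $k$, this reduces their question to a finite list of degrees, which remain open.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The global dimension $D$ of a complex fusion category is a totally positive algebraic integer (see \cite{ENO}). It is often irrational, and its arithmetic complexity is then measured by its norm. Schopieray showed in \cite{Sch21} that only finitely many fusion categories have a given norm, and so it is natural to begin their classification with the case in which this norm is a power $p^a$ of a prime. Meng, Schopieray, and Yu recently classified the fusion categories with $D=p$ in \cite{MSY}. Writing $d$ for the degree of $D$, they went on to give conjectural lists of the categories with $d\geq 2$ and $a\leq d+2$. For $a=d-1$ and for $a=d$, quantum $\mathfrak{sl}_2$ provides an infinite family, with $d=(p-1)/2$. On the other hand, their lists for $a=d+1$ and $a=d+2$ are finite. This led them to ask the following (question 6.7 of \cite{MSY}): for fixed $k\geq 1$, are there only finitely many fusion categories with $d\geq 2$ and $a=d+k$? We know of no earlier answer for any value of $k$, nor of any bound on $d$ in terms of $k$. Presently, we establish such a bound. Let us say that a fusion category has type $(p,d,k)$ if its global dimension has degree $d$ and norm $p^{d+k}$.

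\begin{namedthm*}{Theorem \ref{thm:main}}
Fix an integer $k\geq 1$. Up to tensor equivalence, there are only finitely many fusion categories of type $(p,d,k)$ with $p$ prime and $d>30k$.
\end{namedthm*}

\noindent In particular, the two infinite families above have no counterpart of unbounded degree for any $k\geq 1$. We stress that this falls short of a complete answer to the question, as the degrees $2\leq d\leq 30k$ are not covered.

In section \ref{sec:recollections}, we gather the facts that we need about formal codegrees and Drinfeld centers. Fusion categories need not be pivotal by \cite{LZ}, so we follow \cite{MSY} in working with the center of the sphericalization. We then show that, if $d>3k$, all the dimensions involved lie in $\Q(\zeta_p)$.

Section \ref{sec:upper} bounds from above the spread of the Galois conjugates of $1/D$, and of the inverses of the formal codegrees. The method and the estimate for $1/D$ are due to Schopieray \cite{Sch26}. We add an estimate that holds for all the formal codegrees at once, and whose exact constant is needed later on.

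Section \ref{sec:lower} goes in the opposite direction. We prove that an irrational number whose denominator divides $D$ has Galois conjugates that are far apart, provided that $k/d$ is small. For algebraic integers, a bound of this kind is one of the main tools of \cite{MSY}. In the presence of denominators, we use the valuations of Lagrange resolvents instead, as in Stickelberger's theorem. From this, we derive an upper bound on the rank.

In section \ref{sec:small}, we play these estimates against each other, and obtain a result that is uniform in $k$.

\begin{namedthm*}{Theorem \ref{thm:small}}
There is an absolute constant $p_0$ such that there is no fusion category of type $(p,d,k)$ with $p\geq p_0$ and $30k<d\leq p^{1/100}$.
\end{namedthm*}

Finally, section \ref{sec:large} deals with large degrees by a different argument. Expanding $p^2/D$ in Gauss periods, we find that its coefficients are nearly constant, whereas modulo $p$ they form a sum of at most $k$ geometric progressions. This is incompatible with an exponential sum estimate of Bourgain \cite{Bou}.

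\begin{namedthm*}{Theorem \ref{thm:large}}
Fix an integer $k\geq 1$ and a real number $\epsilon>0$. Up to tensor equivalence, there are only finitely many fusion categories of type $(p,d,k)$ with $d\geq p^{\epsilon}$.
\end{namedthm*}

\noindent We end with some examples, and explain what prevents our method from reaching the remaining degrees.

\section{A Review of Dimensions and Formal Codegrees}\label{sec:recollections}

Let us fix a fusion category $\mathcal{C}$ over $\mathbb{C}$, of rank $r$ and global dimension $D$. Sums indexed by $X$ run over the isomorphism classes of simple objects of $\mathcal{C}$.

\begin{Definition}
Let $p$ be a prime, and let $d,k\geq 1$ be integers. We say that $\mathcal{C}$ has type $(p,d,k)$ if $[\Q(D):\Q]=d$ and $N_{\Q(D)/\Q}(D)=p^{d+k}$.
\end{Definition}

Our finiteness statements will be reduced to the following result, which is theorem 3.1 of \cite{Sch21}.

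\begin{Theorem}\label{thm:norm}
Up to tensor equivalence, there are only finitely many fusion categories whose global dimension has a given norm.
\end{Theorem}

We begin with formal codegrees (see \cite{Ost09}, and section 2 of \cite{Ost15}). Let $E$ run over the irreducible complex representations of the Grothendieck ring of $\mathcal{C}$. We write $n_E$ for the dimension of $E$, and $\chi_E$ for its character. The formal codegrees $f_E$ are positive algebraic integers satisfying
\begin{equation}\label{eq:orth}
\sum_X\chi_E(X)\chi_{E'}(X^*)=\delta_{E,E'}\,n_Ef_E,
\end{equation}
as well as
\begin{equation}\label{eq:class}
\sum_E\frac{n_E}{f_E}=1,\qquad \sum_En_E^2=r.
\end{equation}
The Galois group of $\Q$ permutes the characters $\chi_E$, and thus also the numbers $f_E$. In particular, the latter are totally positive.

Next, let $\mathcal{D}$ be the sphericalization of $\mathcal{C}$ (see remark 3.1 of \cite{ENO}, and section 7.21 of \cite{EGNO}). It is a spherical fusion category of dimension $2D$, equipped with a tensor functor to $\mathcal{C}$. Every simple object $X$ of $\mathcal{C}$ has two lifts to $\mathcal{D}$, and these exhaust the simple objects of $\mathcal{D}$. Their dimensions are $q_X$ and $-q_X$, where $q_X$ is a non-zero real algebraic integer, and $\sum_Xq_X^2=D$. We write $K$ for the field generated by the numbers $q_X$.

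The Drinfeld center $\mathcal{Z}(\mathcal{D})$ is a modular category. Let $V$ be the Hermitian vector space with orthonormal basis $e_Y$ indexed by its simple objects. We write $\theta_Y$ for the twist of $Y$, $T$ for the diagonal matrix of twists, $N$ for the order of $T$, and $s$ for the $S$-matrix divided by $2D$. Thus, we have $s_{Y,\mathbf{1}}=\dim(Y)/2D$. Let us also set
$$\mathfrak{s}=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad \mathfrak{t}=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad \mathfrak{h}_c=\begin{pmatrix}c&0\\0&c^{-1}\end{pmatrix}.$$
We will use the following facts.
\begin{enumerate}
\item[(Z1)] The matrices $s$ and $T$ have entries in $\Q(\zeta_N)$. Further, $\mathfrak{s}\mapsto s$ and $\mathfrak{t}\mapsto T$ define a unitary representation $\rho$ of $SL_2(\Z/N)$ on $V$ (see theorems 6.7 and 7.1 of \cite{NS}).

\item[(Z2)] For $c$ in $(\Z/N)^{\times}$, let $\sigma_c$ be the automorphism $\zeta_N\mapsto\zeta_N^c$ of $\Q(\zeta_N)$. Then $H_c:=\rho(\mathfrak{h}_c)$ is a signed permutation matrix, and $\sigma_c(s)=H_cs=sH_c^{-1}$ (see section 4 of \cite{DLN}).

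\item[(Z3)] There is an invertible object $z$ of $\mathcal{Z}(\mathcal{D})$ with $\dim(z)=\theta_z=-1$. For every simple object $Y$, there is a sign $\lambda_Y$ such that $s_{Y,z}=\lambda_Ys_{Y,\mathbf{1}}$, $\theta_{z\otimes Y}=\lambda_Y\theta_Y$, and $\lambda_{z\otimes Y}=\lambda_Y$ (see equations (1) and (8) of \cite{MSY}).

\item[(Z4)] There are pairwise non-isomorphic simple objects $A_E$ of $\mathcal{Z}(\mathcal{D})$ with $\dim(A_E)=D/f_E$ and $\theta_{A_E}=\lambda_{A_E}=1$. This is theorem 2.13 of \cite{Ost15} applied to $\mathcal{D}$ (see equation (2) of \cite{MSY}).
\end{enumerate}

\begin{Lemma}\label{lem:K}
The field $K$ is a totally real subfield of $\Q(\zeta_N)$, and it is generated by the dimensions of the objects of $\mathcal{Z}(\mathcal{D})$. For every $\sigma$ and $\tau$ in $\Gal(K/\Q)$, we have
\begin{equation}\label{eq:qorth}
\sum_X\sigma(q_X)\tau(q_X)=\delta_{\sigma,\tau}\,\sigma(D).
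\end{equation}
\end{Lemma}
\begin{proof}
The forgetful functor to $\mathcal{D}$ preserves dimensions, and its adjoint multiplies them by $2D$. Hence, the dimensions in $\mathcal{Z}(\mathcal{D})$ generate $K$. They lie in $\Q(\zeta_N)$ by (Z1). As $K$ is real and Galois over $\Q$, it is totally real. The characters $\sigma\circ\dim$ of the Grothendieck ring of $\mathcal{D}$ are pairwise distinct and invariant under duality. Thus, \eqref{eq:qorth} follows from the relations \eqref{eq:orth} for $\mathcal{D}$.
\end{proof}

In particular, $D/f_E$ is an algebraic integer of $K$ by (Z4). The next lemma is the usual dual basis argument for orders.

\begin{Lemma}\label{lem:different}
The different of $K$ divides $D$. For every $E$, the different of $\Q(f_E)$ divides $n_Ef_E$.
\end{Lemma}
\begin{proof}
Let $\alpha$ be an element of the inverse different of $K$. By \eqref{eq:qorth}, we have
$$\alpha D=\sum_X\mathrm{Tr}_{K/\Q}(\alpha q_X)\,q_X,$$
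which is an algebraic integer. This proves the first part. Now, let $F$ be the field generated by the values of $\chi_E$. Distinct embeddings of $F$ send $\chi_E$ to distinct irreducible characters. Hence, for $\alpha$ in the inverse different of $F$, equation \eqref{eq:orth} gives
$$\alpha\, n_Ef_E=\sum_X\mathrm{Tr}_{F/\Q}(\alpha\chi_E(X))\,\chi_E(X^*).$$
So the different of $F$ divides $n_Ef_E$, and then so does that of its subfield $\Q(f_E)$.
\end{proof}

\begin{Corollary}\label{cor:tame}
If $\mathcal{C}$ has type $(p,d,k)$ with $d>3k$, then $p$ is odd and $K\subseteq\Q(\zeta_p)$.
\end{Corollary}
\begin{proof}
By lemma \ref{lem:different}, no prime other than $p$ ramifies in $K$. So $K$ is a real subfield of $\Q(\zeta_{p^c})$ for some $c$, and $p$ is totally ramified in $K$. Let $v$ be the valuation above $p$ with $v(p)=1$. We have $v(D)=1+k/d<4/3$. If $p=2$, then $K$ contains $\Q(\sqrt{2})$, whose different has valuation $3/2$. If $p$ is odd and $K\not\subseteq\Q(\zeta_p)$, then $K$ contains the subfield of degree $p$ of $\Q(\zeta_{p^2})$, whose different has valuation $2(p-1)/p\geq 4/3$. Both cases contradict lemma \ref{lem:different}.
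\end{proof}

\section{Upper Bounds on the Variance}\label{sec:upper}

In this section, we assume only that $\Q\neq K\subseteq\Q(\zeta_p)$ for some odd prime $p$. We write $G$ for the cyclic group $\Gal(K/\Q)$, and $n$ for its order. Given $y$ in $K$ and a character $\chi$ of $G$, we set
$$y_{\chi}:=\frac1n\sum_{\sigma\in G}\overline{\chi(\sigma)}\,\sigma(y).$$
The mean of the conjugates of $y$ is $M(y):=y_1$. By Parseval's identity, their variance is
$$\Var(y):=M(y^2)-M(y)^2=\sum_{\chi\neq 1}|y_{\chi}|^2.$$

As $K\subseteq\Q(\zeta_N)$, the prime $p$ divides $N$. Let us write $N=p^bN'$ with $N'$ prime to $p$, and note that $N'$ is even because $\theta_z=-1$. We view $SL_2(\Z/p^b)$ as a direct factor of $SL_2(\Z/N)$, and we write $\mathfrak{s}_p$ and $\mathfrak{t}_p$ for the components of $\mathfrak{s}$ and $\mathfrak{t}$ in it. Then,
$$P:=\frac{1}{p^b}\sum_{j\in\Z/p^b}\rho(\mathfrak{t}_p^j)$$
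is the orthogonal projection onto the span of the vectors $e_Y$ such that the order of $\theta_Y$ is prime to $p$. The following lemma is a special case of the local computation of \cite{Sch26}. We include a short proof.

\begin{Lemma}\label{lem:compression}
Let $\chi$ be a non-trivial character of $G$. Let $u$ be a vector in $V$ such that $Pu=u$, and $H_c^{-1}u=\chi(\sigma_c)u$ for every $c$. Then, we have $\|Psu\|^2\leq\|u\|^2/p$.
\end{Lemma}
\begin{proof}
By definition of $P$, we have
$$\|Psu\|^2=\frac{1}{p^b}\sum_{c\in\Z/p^b}\langle\rho(\mathfrak{s}^{-1}\mathfrak{t}_p^{-c}\mathfrak{s})u,u\rangle.$$
If $c$ is a unit, then, in $SL_2(\Z/p^b)$,
$$\mathfrak{s}^{-1}\mathfrak{t}_p^{-c}\mathfrak{s}=\begin{pmatrix}1&0\\c&1\end{pmatrix}=\mathfrak{t}_p^{1/c}\,\mathfrak{s}_p\,\mathfrak{h}_c\,\mathfrak{t}_p^{1/c}.$$
As $u$ is fixed by $\rho(\mathfrak{t}_p)$, the corresponding term is $\chi(\sigma_c)^{-1}\langle\rho(\mathfrak{s}_p)u,u\rangle$, where $c$ is lifted to a residue congruent to $1$ modulo $N'$. These automorphisms $\sigma_c$ surject onto $G$, so the terms indexed by units add up to zero. Each of the remaining $p^{b-1}$ terms has absolute value at most $\|u\|^2$.
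\end{proof}

The first part of the next proposition is the main theorem of \cite{Sch26} applied to $\mathcal{D}$. For the second part, we make use of the object $z$. Without it, the passage to the sphericalization would cost us a factor of four.

\begin{Proposition}\label{prop:upper}
For every non-trivial character $\chi$ of $G$, we have
\begin{equation}\label{eq:upperD}
|(1/D)_{\chi}|\leq\frac{2}{n\sqrt{p}}.
\end{equation}
Moreover, we have
\begin{equation}\label{eq:upperf}
\sum_E\Var(1/f_E)\leq\frac{n-1}{np}.
\end{equation}
\end{Proposition}
\begin{proof}
Let $w$ be one of the vectors $e_{\mathbf{1}}$, $e_z$, and $e_{\mathbf{1}}+e_z$. The coordinates of $sw$ lie in $K$ by (Z3), and $sH_c^{-1}w=\sigma_c(sw)$ by (Z2). Thus, $H_c^{-1}w$ only depends on the restriction $\sigma$ of $\sigma_c$ to $K$, and we denote it by $w^{\sigma}$.

We claim that the $2n$ vectors $e_{\mathbf{1}}^{\sigma}$ and $e_z^{\sigma}$ are orthonormal. Each of them is a basis vector up to sign. If $e_{\mathbf{1}}^{\sigma}=\pm e_{\mathbf{1}}^{\tau}$, then $\sigma$ and $\tau$ agree on all the ratios $s_{Y,\mathbf{1}}/s_{\mathbf{1},\mathbf{1}}=\dim(Y)$, whence $\sigma=\tau$ by lemma \ref{lem:K}. The same holds for $e_z$, given that $s_{Y,z}=\pm s_{Y,\mathbf{1}}$. Finally, $TH_c^{-1}=H_c^{-1}T^{c^2}$ and $c$ is odd, so that $Te_{\mathbf{1}}^{\sigma}=e_{\mathbf{1}}^{\sigma}$ and $Te_z^{\sigma}=-e_z^{\sigma}$. This proves the claim. It also shows that all these vectors are fixed by $P$.

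Let us now set $w_{\chi}:=\frac1n\sum_{\sigma}\overline{\chi(\sigma)}w^{\sigma}$. By the above, we have
$$\|w_{\chi}\|^2=\|w\|^2/n,\qquad Pw_{\chi}=w_{\chi},\qquad H_c^{-1}w_{\chi}=\chi(\sigma_c)w_{\chi}.$$
Further, if $y$ is the $Y$-coordinate of $sw$, then the $Y$-coordinate of $sw_{\chi}$ is $y_{\chi}$.

Firstly, take $w=e_{\mathbf{1}}$. The vector $sw_{\chi}$ is an eigenvector of $H_c$ with eigenvalue $\chi(\sigma_c)$, so it is orthogonal to $w_{\psi}$ unless $\psi=\overline{\chi}$. As $e_{\mathbf{1}}=\sum_{\psi}w_{\psi}$, lemma \ref{lem:compression} gives
$$|(1/2D)_{\chi}|=|\langle sw_{\chi},e_{\mathbf{1}}\rangle|=|\langle Psw_{\chi},w_{\overline{\chi}}\rangle|\leq\frac{1}{n\sqrt{p}}.$$

Secondly, take $w=e_{\mathbf{1}}+e_z$. The objects $A_E$ have positive dimension, and the objects $z\otimes A_E$ have negative dimension, so all of them are pairwise distinct. By (Z3) and (Z4), they have trivial twist, and the coordinates of $sw$ at $A_E$ and $z\otimes A_E$ are $1/f_E$ and $-1/f_E$. Hence, for $\chi\neq 1$, lemma \ref{lem:compression} gives
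$$2\sum_E|(1/f_E)_{\chi}|^2\leq\|Psw_{\chi}\|^2\leq\frac{2}{np}.$$
Summing over the $n-1$ non-trivial characters yields \eqref{eq:upperf}.
\end{proof}

\begin{Example}
For the Fibonacci category, we have $p=5$ and $n=2$. The inverses of the two formal codegrees are $(5\pm\sqrt{5})/10$, and each of them has variance $1/20$. Thus, \eqref{eq:upperf} is an equality in this case.
\end{Example}

\section{Lower Bounds on the Variance}\label{sec:lower}

We now assume that $\mathcal{C}$ has type $(p,d,k)$ with $d>30k$. Thanks to corollary \ref{cor:tame}, section \ref{sec:upper} applies, and we keep its notations. Note that $n\geq d\geq 31$. We write $v$ for a valuation above $p$ with $v(p)=1$. Then, $D$ is a unit away from $p$, and $v(D)=1+k/d$. We will need an elementary estimate involving Euler's function $\varphi$.

\begin{Lemma}\label{lem:count}
For every integer $m\geq 2$, there are at most $\varphi(m)/9$ integers $j$ prime to $m$ with $1\leq j<m/30$.
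\end{Lemma}
\begin{proof}
See the appendix.
\end{proof}

\begin{Proposition}\label{prop:lower}
Let $y$ be an element of $K$ of degree $\ell\geq 2$ over $\Q$ such that $Dy$ is an algebraic integer. Then, there is a non-trivial character $\chi$ of $G$ with
$$|y_{\chi}|\geq\frac{p^{-11/18}}{\ell}.$$
If $\ell=2$, the exponent $-11/18$ can be replaced by $-1/2$.
\end{Proposition}
\begin{proof}
As $y$ is irrational, there is a non-trivial character $\chi$ with $y_{\chi}\neq 0$. It factors through $\Gal(\Q(y)/\Q)$. Let $m$ be its order, so that $m$ divides both $\ell$ and $p-1$. For $j$ in $(\Z/m)^{\times}$, we consider the resolvents
$$\alpha_j:=\ell\, y_{\chi^j}=\sum_{\sigma\in\Gal(\Q(y)/\Q)}\overline{\chi^j(\sigma)}\,\sigma(y),$$
which belong to $L:=K(\zeta_m)$. They are integral away from $p$, and they satisfy $v(\alpha_j)\geq-1-k/d$.

The prime $p$ splits completely in $\Q(\zeta_m)$, and is totally ramified in $K$. Therefore, we have $\Gal(L/\Q)=G\times(\Z/m)^{\times}$. The second factor permutes the $\alpha_j$ transitively, so none of them is zero. The first factor acts by $\sigma(\alpha_j)=\chi^j(\sigma)\alpha_j$. It follows that the product $\beta:=\prod_j\alpha_j$ has rational square. As $\beta$ is non-zero and integral away from $p$, we get
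\begin{equation}\label{eq:beta}
|\beta|\geq p^{v(\beta)}.
\end{equation}

Let $\mathfrak{P}$ be the prime of $L$ corresponding to $v$. Its residue field is $\mathbb{F}_p$, and its inertia group is $G$. Given a uniformizer $\varpi$, the tame character $\omega(\sigma):=\sigma(\varpi)/\varpi \bmod\mathfrak{P}$ is an injective homomorphism $G\rightarrow\mathbb{F}_p^{\times}$. If $\alpha$ in $L$ has valuation $i/n$, then $\sigma(\alpha)/\alpha\equiv\omega(\sigma)^i$ modulo $\mathfrak{P}$. Now, the reductions of the characters $\chi^j$ are exactly the characters $G\rightarrow\mathbb{F}_p^{\times}$ of order $m$, each occurring once. Consequently, the residues of the numbers $v(\alpha_j)$ modulo $\Z$ are the fractions $-h/m$ with $0<h<m$ prime to $m$, each occurring once.

A number that is congruent to $-h/m$ modulo $\Z$ and is at least $-1-k/d$ is at least $-h/m-1$. It is even at least $-h/m$, unless $h/m\leq k/d$. As $k/d<1/30$, lemma \ref{lem:count} shows that this exception occurs for at most $\varphi(m)/9$ values of $h$. The fractions $h/m$ have mean $1/2$, so we find that
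$$v(\beta)\geq-\varphi(m)\Big(\frac12+\frac19\Big).$$
By \eqref{eq:beta}, there is some $j$ with $|\alpha_j|\geq p^{-11/18}$. If $\ell=2$, then $m=2$, and the exception does not occur.
\end{proof}

We apply proposition \ref{prop:lower} first to $1/D$, and then to the numbers $q_X^2/D$.

\begin{Corollary}\label{cor:n}
We have $n\leq 2d\,p^{1/9}$.
\end{Corollary}
\begin{proof}
For a suitable non-trivial character $\chi$, proposition \ref{prop:lower} and \eqref{eq:upperD} give $p^{-11/18}/d\leq|(1/D)_{\chi}|\leq 2/(n\sqrt{p})$.
\end{proof}

\begin{Proposition}\label{prop:rank}
The rank of $\mathcal{C}$ satisfies
$$r\leq\frac{p}{n}+n\,p^{11/18}.$$
\end{Proposition}
\begin{proof}
The numbers $y_X:=q_X^2/D$ are totally positive, and their sum is $1$. In particular, $\sum_XM(y_X)=1$. If $y_X$ is irrational, then positivity and proposition \ref{prop:lower} show that, for some $\chi$,
$$M(y_X)\geq|(y_X)_{\chi}|\geq p^{-11/18}/n.$$
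Hence, this happens for at most $n\,p^{11/18}$ simple objects.

Let $R$ be the set of simple objects $X$ such that $y_X$ is rational. It remains to prove that $|R|\leq p/n$, and we may assume that $R$ has an element $X_0$. For $X$ in $R$, the number $y_X$ lies in $\Z[1/p]$, has valuation greater than $-2$, and satisfies $0<y_X<1$. So it is of the form $j/p$ with $0<j<p$. It follows that the square of $c_X:=q_X/q_{X_0}$ is a rational number of valuation zero. But the only quadratic subfield of $\Q(\zeta_p)$ is generated by a square root of $\pm p$. Therefore, $c_X$ is rational.

Let us set $c_X:=0$ for $X$ not in $R$, and view $c=(c_X)_X$ as a vector in $\mathbb{R}^r$. By \eqref{eq:qorth}, the $n$ vectors
$$u^{\sigma}:=\Big(\sigma(q_X)/\sqrt{\sigma(D)}\Big)_X,\qquad\sigma\in G,$$
are orthonormal. As $c$ and $y_{X_0}$ are rational, we have $\langle c,u^{\sigma}\rangle^2=y_{X_0}\|c\|^4$ for every $\sigma$. Bessel's inequality then gives $n\,y_{X_0}\|c\|^4\leq\|c\|^2$, so that
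$$\frac{|R|}{p}\leq\sum_{X\in R}y_X=y_{X_0}\|c\|^2\leq\frac1n.\qedhere$$
\end{proof}

\section{Global Dimensions of Small Degree}\label{sec:small}

We keep the assumptions of section \ref{sec:lower}, and suppose in addition that $d\leq p^{1/100}$ and that $p$ is large. The symbol $o(1)$ denotes a quantity that tends to $0$ as $p$ tends to infinity, uniformly in $\mathcal{C}$, $d$, and $k$. As $1/9+1/100<1/8$, corollary \ref{cor:n} shows that
\begin{equation}\label{eq:n}
31\leq n\leq p^{1/8}.
\end{equation}
In particular, we have $n^3p^{-7/18}\leq p^{-1/72}$, and proposition \ref{prop:rank} becomes
\begin{equation}\label{eq:r}
r\leq\frac pn\Big(1+\frac{o(1)}{n}\Big).
\end{equation}

By \eqref{eq:class}, a small rank forces the inverses of the formal codegrees to be large. However, proposition \ref{prop:upper} only controls their variances. The next lemma bridges this gap.

\begin{Lemma}\label{lem:moment}
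If $f_E$ is irrational, then we have $M(f_E^{-2})\leq(n+o(1))\Var(1/f_E)$.
\end{Lemma}
\begin{proof}
Let $\ell$ be the degree of $y:=1/f_E$. We write $g$ for the smallest conjugate of $y$, and we set $\varsigma:=\sqrt{\Var(y)}$ and $\kappa:=g/\varsigma$. The deviations of the $\ell$ conjugates of $y$ from their mean add up to zero. Applying the Cauchy--Schwarz inequality to all of them but one, we get Samuelson's inequality $M(y)-g\leq\sqrt{\ell-1}\,\varsigma$. Thus, we have
\begin{equation}\label{eq:moment}
M(y^2)=M(y)^2+\varsigma^2\leq\big(\ell+2\sqrt{\ell-1}\,\kappa+\kappa^2\big)\,\varsigma^2.
\end{equation}

Let us bound $\kappa$. By \eqref{eq:class} and \eqref{eq:r}, we have $n_E\leq r<p$, so $n_E$ is prime to $p$. The different of the subfield $\Q(f_E)$ of $\Q(\zeta_p)$ has valuation $1-1/\ell$. Hence, lemma \ref{lem:different} gives $v(f_E)\geq 1-1/\ell$. As $f_E$ is a totally positive divisor of $D$, the geometric mean of the conjugates of $y$ is $p^{-v(f_E)}$, and so $g\leq p^{-1+1/\ell}$. On the other hand, $Dy$ is an algebraic integer, so proposition \ref{prop:lower} bounds $\varsigma$ from below.

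If $\ell=2$, we obtain $\kappa\leq 2$, and the factor in \eqref{eq:moment} is at most $10$, which is less than $n$. If $\ell\geq 3$, we obtain
$$\sqrt{\ell}\,\kappa\leq\ell^{3/2}\,p^{1/\ell-7/18}.$$
For $\ell\leq 30$, the right-hand side is at most $30^{3/2}p^{-1/18}$. For $\ell>30$, it is at most $p^{3/16+1/30-7/18}\leq p^{-1/6}$ by \eqref{eq:n}. In either case, the factor in \eqref{eq:moment} is $\ell+o(1)$, and $\ell\leq n$.
\end{proof}

\begin{Theorem}\label{thm:small}
There is an absolute constant $p_0$ such that there is no fusion category of type $(p,d,k)$ with $p\geq p_0$ and $30k<d\leq p^{1/100}$.
\end{Theorem}
\begin{proof}
Let $\mathcal{C}$ be such a category, with $p$ large. If $f_E$ is rational, then it is an integer dividing $D$, and so is equal to $1$ or $p$. By \eqref{eq:class}, the value $1$ would force $r=1$, which is absurd. Thus, each rational formal codegree is equal to $p$, and there are at most $r\leq 2p/n$ of them.

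The group $G$ permutes the formal codegrees, so that $\sum_Ef_E^{-2}=\sum_EM(f_E^{-2})$. Using lemma \ref{lem:moment} together with \eqref{eq:upperf}, we find that
$$\sum_E\frac{1}{f_E^2}\leq\frac{2}{np}+(n+o(1))\,\frac{n-1}{np}=\frac1p\Big(n-1+\frac2n+o(1)\Big).$$
Now, it follows from \eqref{eq:class}, the Cauchy--Schwarz inequality, and \eqref{eq:r} that
$$1=\Big(\sum_E\frac{n_E}{f_E}\Big)^2\leq r\sum_E\frac1{f_E^2}\leq\frac1n\Big(n-1+\frac2n+o(1)\Big).$$
In other words, we have $1\leq 2/n+o(1)$. As $n\geq 31$, this is false once $p$ exceeds an absolute constant.
\end{proof}

\section{Global Dimensions of Large Degree}\label{sec:large}

When $d$ is at least a fixed power of $p$, the estimate \eqref{eq:upperD} is enough on its own. We will combine it with the following result, which is theorem 2 of \cite{Bou}.

\begin{Theorem}\label{thm:Bourgain}
Given an integer $h\geq 1$ and a real number $\epsilon>0$, there exists $\delta>0$ such that the following holds for every sufficiently large prime $p$. Let $\vartheta_1,\dots,\vartheta_h$ be elements of $\mathbb{F}_p^{\times}$ such that every $\vartheta_i$, and every $\vartheta_i/\vartheta_{i'}$ with $i\neq i'$, has order greater than $p^{\epsilon}$. Then, for all $c_1,\dots,c_h$ in $\mathbb{F}_p^{\times}$ and every integer $t>p^{\epsilon}$, we have
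$$\Big|\sum_{j=1}^{t}\zeta_p^{\,c_1\vartheta_1^j+\dots+c_h\vartheta_h^j}\Big|\leq t\,p^{-\delta},$$
where $\zeta_p=\exp(2\pi\sqrt{-1}/p)$.
\end{Theorem}

\begin{Theorem}\label{thm:large}
Fix an integer $k\geq 1$ and a real number $\epsilon>0$. Up to tensor equivalence, there are only finitely many fusion categories of type $(p,d,k)$ with $d\geq p^{\epsilon}$.
\end{Theorem}
\begin{proof}
By corollary \ref{cor:tame}, a category of type $(p,d,k)$ has $d\leq\max(3k,p-1)$. Thanks to theorem \ref{thm:norm}, it is therefore enough to bound $p$. So let $\mathcal{C}$ have type $(p,d,k)$ with $d\geq p^{\epsilon}$ and $p$ large. Then $d>3k$, and section \ref{sec:upper} applies.

Let $\mathcal{O}$ be the ring of integers of $\Q(D)$, let $\mathfrak{p}$ be its prime above $p$, and let $\gamma$ be a generator of $\Gal(\Q(D)/\Q)$. The Gauss periods
$$\eta_j:=\gamma^j\big(\mathrm{Tr}_{\Q(\zeta_p)/\Q(D)}(\zeta_p)\big),\qquad j\in\Z/d,$$
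form a basis of $\mathcal{O}$ over $\Z$. We have $p\mathcal{O}=\mathfrak{p}^d$ and $D\mathcal{O}=\mathfrak{p}^{d+k}$, so that $p^2/D$ generates $\mathfrak{p}^{d-k}$. Let us write
$$p^2/D=\sum_{j\in\Z/d}a_j\eta_j,\qquad a_j\in\Z.$$

We first show that the integers $a_j$ are close to their mean $\overline{a}$. Given a non-trivial character $\chi$ of $\Gal(\Q(D)/\Q)$, we have
$$p^2d\,(1/D)_{\chi}=\Big(\sum_ja_j\chi(\gamma^j)\Big)\Big(\sum_j\overline{\chi(\gamma^j)}\,\eta_j\Big).$$
The last factor is a Gauss sum, which has absolute value $\sqrt{p}$. As $d\leq n$, it follows from \eqref{eq:upperD} that $|\sum_ja_j\chi(\gamma^j)|\leq 2p$. By Parseval's identity, we get $\sum_j(a_j-\overline{a})^2\leq 4p^2$. Using the inequality $\cos x\geq 1-x^2/2$, we conclude that
\begin{equation}\label{eq:big}
\Big|\sum_{j\in\Z/d}\zeta_p^{a_j}\Big|\geq\sum_{j\in\Z/d}\cos\Big(\frac{2\pi(a_j-\overline{a})}{p}\Big)\geq d-8\pi^2.
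\end{equation}

We now compute the integers $a_j$ modulo $p$. As $p$ is totally and tamely ramified in $\Q(D)$, there is an element $\vartheta$ of order $d$ in $\mathbb{F}_p^{\times}$ such that $\gamma$ acts on $\mathfrak{p}^i/\mathfrak{p}^{i+1}$ by $\vartheta^i$. Hence, $\mathcal{O}/p\mathcal{O}$ is the direct sum of $d$ eigenlines of $\gamma$ with distinct eigenvalues. Its subspace $\mathfrak{p}^{d-k}/p\mathcal{O}$ is the sum of those with eigenvalues $\vartheta^{-1},\dots,\vartheta^{-k}$. Further, the eigenline with eigenvalue $\vartheta^{-i}$ is spanned by $\sum_j\vartheta^{ij}\eta_j$. Therefore, there are $c_1,\dots,c_k$ in $\mathbb{F}_p$ such that
$$a_j\equiv c_1\vartheta^{j}+c_2\vartheta^{2j}+\dots+c_k\vartheta^{kj}\pmod p$$
for every $j$. They are not all zero, because $p^2/D$ does not belong to $p\mathcal{O}$.

For $1\leq i\leq k$, the order of $\vartheta^i$ is at least $d/k$, which exceeds $p^{\epsilon/2}$ when $p$ is large. Discarding the coefficients $c_i$ that vanish, we can thus apply theorem \ref{thm:Bourgain} with $t=d$. We find $\delta>0$, depending only on $k$ and $\epsilon$, such that the left-hand side of \eqref{eq:big} is at most $d\,p^{-\delta}$. As $d\geq p^{\epsilon}$, this contradicts \eqref{eq:big} for large $p$.
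\end{proof}

\begin{Theorem}\label{thm:main}
Fix an integer $k\geq 1$. Up to tensor equivalence, there are only finitely many fusion categories of type $(p,d,k)$ with $p$ prime and $d>30k$.
\end{Theorem}
\begin{proof}
Those with $d\geq p^{1/100}$ are finite in number by theorem \ref{thm:large}. For the others, we have $p<p_0$ by theorem \ref{thm:small}, and $d<p_0^{1/100}$. Their norms $p^{d+k}$ are therefore bounded, and theorem \ref{thm:norm} concludes the proof.
\end{proof}

\begin{Corollary}
If there are infinitely many fusion categories of type $(p,d,k)$ with $d\geq 2$ for some fixed $k$, then there is a single degree $2\leq d\leq 30k$ for which this type occurs for infinitely many primes $p$.
\end{Corollary}
\begin{proof}
This is immediate from theorems \ref{thm:main} and \ref{thm:norm}.
\end{proof}

\begin{Example}
Let $p\geq 5$, and let $\mathcal{T}_p$ be the adjoint subcategory of the category associated to $\mathfrak{sl}_2$ at level $p-2$. Its global dimension $p/(4\sin^2(\pi/p))$ has degree $d=(p-1)/2$ and norm $p^{d-1}$. So the Deligne tensor product $\mathcal{T}_p\boxtimes\mathbf{Vect}_{\Z/p\Z}$ has type $(p,d,d-1)$. This shows that $k$ must be kept fixed in theorem \ref{thm:large}.
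\end{Example}

\begin{Example}
For $p\geq 7$, the category $\mathcal{T}_p\boxtimes\mathcal{T}_p$ has type $(p,d,d-2)$ with $d=(p-1)/2$. Hence, for every $k$ such that $2k+5$ is prime, there is a category of type $(2k+5,k+2,k)$. In particular, there is no bound on $d$ that is independent of $k$, and a bound that is linear in $k$ has the right order of growth.
\end{Example}

\begin{Remark}
We have not tried to optimize the constant $30$, but removing the restriction on $d$ altogether seems to require another idea. For instance, if $d=3$ and $k=1$, the proof of proposition \ref{prop:lower} only gives the exponent $-1$. The analogue of proposition \ref{prop:rank} then no longer makes the rank small compared to $p$, and the final inequality in the proof of theorem \ref{thm:small} is lost.
\end{Remark}

\appendix

\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}

\renewcommand*{\proofname}{Proof of lemma \ref{lem:count}}

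\begin{proof}
Let $A$ be the number of integers in question, and let $\nu$ be the number of distinct prime factors of $m$. If $m\leq 30$, then $A=0$, so we may assume that $m>30$.

Suppose first that $\nu\geq 5$. By inclusion-exclusion, we have $A\leq\varphi(m)/30+2^{\nu-1}$. Further, we have
$$\varphi(m)\geq 1\cdot 2\cdot 4\cdot 6\cdot 10\cdot 2^{\nu-5}=30\cdot 2^{\nu-1}.$$
Hence, $A\leq\varphi(m)/15$.

Suppose next that $\nu\leq 4$ and that $6$ does not divide $m$. Then, we have
$$\frac{\varphi(m)}{m}\geq\frac12\cdot\frac45\cdot\frac67\cdot\frac{10}{11}>\frac{3}{10},$$
and so $A<m/30<\varphi(m)/9$.

Finally, suppose that $\nu\leq 4$ and that $6$ divides $m$. Then, we have
$$\frac{\varphi(m)}{m}\geq\frac12\cdot\frac23\cdot\frac45\cdot\frac67=\frac{8}{35}.$$
For every $x\geq 0$, at most $x/3+2/3$ positive integers up to $x$ are prime to $6$. Thus, $A\leq m/90+2/3$, and this is at most $8m/315\leq\varphi(m)/9$ as soon as $m\geq 47$. The remaining values are $m=36$ and $m=42$, for which $A=1$ and $\varphi(m)=12$.
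\end{proof}

\end{document}
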